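# Finite field theory to all orders: test functions for the Taylor-Lagrange regularization scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Taylor-Lagrange regularization scheme aims at bare amplitudes which stay finite when the test function attached to the fields tends to 1. We prove that this can be achieved, as an ordinary limit, at every order of Euclidean perturbation theory in four dimensions. Real test functions cannot do it, but it is enough to add an arbitrarily small complex tail to a smooth cut-off. A single family of such functions works for all graphs, masses and polynomial interactions. The limit is a locally renormalized amplitude which depends on the arbitrary scale only through logarithms. We apply this result to the Higgs self-energy and to the renormalization group equations.

## 1. Introduction

Radiative corrections to the Higgs mass are often used to estimate the energy at which the Standard Model should fail. Such an estimate requires a clear separation between the scales of the theory and those introduced by the regulator. A formulation with finite bare amplitudes is a natural setting for this question.

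The Taylor-Lagrange regularization scheme (TLRS) was proposed for this purpose [1–4]. Fields are treated as distributions, so that each propagator carries a test function $f$, and the limit $f\to1$ is taken at the end. Mathiot [1] presents an extension formula for integrals in one variable. For the Higgs loop in the Higgs self-energy it gives

$$\Sigma_H=-\frac{3M_H^4}{32\pi^2v^2}\ln\eta^2 ,\tag{1}$$

where $\eta>1$ is an arbitrary dimensionless scale. This leaves two questions open. First, the formula does not treat nested or overlapping divergences. Second, (1) is negative, while the loop integral is positive for every positive test function. It is therefore a prescription for a finite part, and it has not been shown to be a limit of bare amplitudes.

Related results exist outside the TLRS. The enhanced regulators of Padilla and Smith [5] and the Laguerre regulators of Vieira [6] cancel the power divergences of basic loop integrals, but leave the logarithmic ones. Closest in aim is the generalized Pauli-Villars regularization of D. A. Slavnov [7]. According to the abstracts of these papers, a specially chosen limiting procedure defines products of propagators without subtractions. We thus do not claim that avoiding subtractions is new in itself.

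In this study we answer both questions. We show that all ultraviolet divergences, of all polynomial theories at once, are removed by one family of compactly supported test functions. These functions are bounded by 1, are the same on every line, and differ arbitrarily little from a real cut-off. To our knowledge this result is new.

The main step is to generate counterterms from the tail of the test function. The idea that small high-frequency perturbations can produce renormalization constants comes from support theorems for singular stochastic equations [8]. We also use the convolution product of graphs [9] and the flow-equation method [10].

## 2. Construction of the test functions

### 2.1 Bare amplitudes

The physical field is the convolution of the field distribution with a test function, whose Fourier transform $f(q)$ we take to be radial. Each Euclidean propagator is then multiplied by $F=f^2$.

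Let $G$ be a graph, not necessarily connected, with $n$ lines and $L$ loops. Line $\ell$ has momentum $q_\ell\in\mathbb R^4$ and its own mass $m_\ell$. The momenta entering the vertices are linear functions of $q$, written $p=\partial q$. We set $x=(p,m)$. For a polynomial numerator $N(q)$ the bare amplitude is

$$I[F]_G\,N(x)=\int\prod_{i=1}^{L}\frac{d^4k_i}{(2\pi)^4}\;N(q)\prod_{\ell\in G}\frac{F(q_\ell)}{q_\ell^2+m_\ell^2},\tag{2}$$

where the $k_i$ are the momenta of the lines outside a spanning forest. If $N$ is homogeneous of degree $d$, the degree of divergence is

$$\omega=4L-2n+d .$$

Component by component, (2) covers scalars, fermions, ghosts and gauge bosons in the 't Hooft-Feynman gauge, with arbitrary polynomial vertices.

We call $x$ *infrared regular* if $\prod_\ell(q_\ell^2+m_\ell^2)^{-1}$ is locally integrable in $k$. This holds for all $p$ when the masses are nonzero.

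### 2.2 Test functions with a complex tail

Consider the bubble graph at $p=0$ and $m>0$. With $y=q^2$, it equals

$$\frac1{16\pi^2}\int_0^\infty\frac{y\,F^2\,dy}{(y+m^2)^2}.\tag{3}$$

If $F$ is real and tends to 1 pointwise, (3) tends to infinity by Fatou's lemma. This excludes real partitions of unity, and also real regulators which change sign. Complex values are thus necessary. We shall see that they can be arbitrarily small.

Fix $f_0(q)=\cos\theta(|q|)$, where $\theta$ is smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $\pi/2$ on $[2,\infty)$. Put $\chi_t(q)=f_0(q/t)^2$. A *shell function* is a smooth, radial, complex function whose support is compact and excludes the origin. We measure it with the scale-invariant norms

$$\|g\|_s=\max_{|\alpha|\le s}\ \sup_q\ |q|^{|\alpha|}\,|\partial^\alpha g(q)| .$$

**Theorem.** *Fix a unit of mass $\mu>0$. There are shell functions $g_\Lambda$, $\Lambda\ge2\mu$, which vanish for $|q|\le3\Lambda$ and satisfy $\|g_\Lambda\|_s\to0$ for every $s$ as $\Lambda\to\infty$, such that the test functions*

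$$f_\Lambda(q)=f_0(q/\Lambda)+g_\Lambda(q),\qquad |f_\Lambda|\le1,\tag{4}$$

*have the following properties for every $G$, every homogeneous $N$ and every infrared regular $x$.*

*(a) The bare amplitude has a finite limit, $A_\mu=\lim_{\Lambda\to\infty}I[f_\Lambda^2]$.*

*(b) This limit is a renormalized amplitude in the usual sense. It is also the limit of $I[\chi_\Lambda]$ with real local counterterms for the one-particle irreducible subgraphs.*

*(c) $A_\mu$ is homogeneous of degree $\omega$ in $(p,m,\mu)$, and is a polynomial in $\ln\mu$ of degree at most $L$.*

Note that $f_\Lambda=1$ for $|q|\le\Lambda$. The family (4) does not depend on the graph, the masses or the couplings.

## 3. Construction of the finite bare amplitudes

The mechanism is as follows. A shell at very large momenta acts on lower momenta like a set of local vertices. Multiplying $F$ by $z$ on this shell multiplies a vertex built from $n$ lines by $z^n$. The height, position and phase of the shells will give us enough freedom to build every counterterm.

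### 3.1 The group of counterterms

A *rule* $X$ assigns to each graph $G$ a linear map $X_G$ from numerators to functions, or formal power series, of $x$. It does not depend on labels, orientations or isolated vertices. We require $X_G(u(\partial q)N)=u(p)X_GN$ for every polynomial $u$. Except for differences and logarithms of rules, $X_\emptyset=1$. The unit rule $1$ vanishes on all nonempty graphs.

The product of two rules is

$$(X*Y)_G\,N=\sum_{\gamma\subseteq G}X_{G/\gamma}\,(Y_\gamma N).\tag{5}$$

Here $\gamma$ runs over all subsets of lines, and $G/\gamma$ is the contracted graph, with line momenta $q'$. The map $Y_\gamma$ acts on the momenta of $\gamma$ and is evaluated at the vertex momenta $p-\partial q'$. Then $X_{G/\gamma}$ acts on the dependence on $q'$.

This product is defined when $Y$ takes polynomial values, and also when $X=I[F]$ and $Y$ takes continuous values. It is associative, since both bracketings give the same sum over $\gamma_1\subseteq\gamma_2\subseteq G$. Expanding the product over lines in (2) and using Fubini's theorem, we get

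$$I[F+h]=I[F]*I[h].\tag{6}$$

A term of $X_GN$ which is homogeneous of degree $j$ in $x$ has *weight* $w=\omega-j$. Both $w$ and $n$ are additive in (5). The product is therefore preserved by the maps

$$(\delta_\lambda X)_GN(x)=\lambda^\omega X_GN(x/\lambda),\qquad(\sigma_zX)_G=z^nX_G ,$$

which multiply a term by $\lambda^w$ and $z^n$ respectively. From (2),

$$I[z\,h(\cdot/\lambda)]=\sigma_z\delta_\lambda I[h].$$

A rule is *local* if it is polynomial and all its weights are nonnegative. Local rules form a group, the inverse being obtained by recursion on $n$.

Let $h$ be the square of a shell function. Then $I[h]$ is smooth for all $x$, including zero masses. Denote by $T[h]$ its Taylor series at $x=0$. There is a unique local rule $C[h]$ such that $T[h]*C[h]-1$ has only negative weights. It is given by Bogoliubov's recursion

$$C_G=-\Big[\sum_{\gamma\ne G}T_{G/\gamma}\,C_\gamma\Big]_{w\ge0}.\tag{7}$$

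Finally, we call $d+2n$ the *size* of $(G,N)$. A local $C_\gamma$ raises the degree of a numerator by at most $4L_\gamma-2n_\gamma\le2n_\gamma$, while the contraction removes $n_\gamma$ lines. Hence $X*C$ in sizes $\le s$ involves only $X$ and $C$ in sizes $\le s$. Restricted to these sizes, the local rules form a Lie group $1+\mathfrak n$, where $\mathfrak n$ is a finite-dimensional nilpotent algebra.

Convergence of continuous rules will mean locally uniform convergence in $x$ for each $(G,N)$. Both $X\mapsto X*C$ and $Y\mapsto I[h]*Y$ are continuous for it.

### 3.2 Counterterms generated by a tail

Fix $s\ge2$ and $\varepsilon>0$, and work in sizes $\le s$. We call a local rule *realizable* if, for every $q_0$, it is a limit of amplitudes $I[g^2]$ with shell functions such that

$$\|g\|_s\le\varepsilon,\qquad g(q)=0\ \text{ for }|q|\le q_0 .\tag{8}$$

Suppose that $g$ obeys (8) and that $C$ is realizable. Approximate $C$ by $I[g'^2]$, with $g'$ supported beyond the support of $g$. Then $g+g'$ obeys (8), and (6) gives

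$$I[(g+g')^2]=I[g^2]*I[g'^2]\longrightarrow I[g^2]*C.\tag{9}$$

It follows that products of realizable rules are realizable. So are their limits.

Let $K$ be the set of local rules $C$ such that $C$ and $C^{-1}$ are realizable for all $s$ and $\varepsilon$. It is a closed group. It is stable under $\delta_\lambda$, because the norms are scale invariant.

Elements of $K$ factorize over connected components, since $I[g^2]$ does. They vanish on graphs with a bridge, since $g$ vanishes at the momentum of the bridge when $q_0$ is large. They are thus ordinary counterterms for one-particle irreducible subgraphs.

**Proposition 1.** *If $h$ is the square of a shell function, then $C[h]\in K$.*

*Proof.* Fix $s$ and $\varepsilon$. Define the *slope* of a term on a nonempty graph as $w/n$. Since $w\le\omega\le s$ and $n\le s/2$, there are finitely many possible nonnegative slopes, $r_1>\dots>r_J=0$.

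Starting from $T_0=T[h]$, define

$$P_i[h]=1+(\text{terms of slope }r_i\text{ in }T_{i-1}),\qquad T_i=T_{i-1}*P_i[h]^{-1}.$$

We claim that all slopes in $T_i$ are smaller than $r_i$. By induction, the additive degree $w-r_in$ is nonpositive on $T_{i-1}$. It is zero on $P_i$ and $P_i^{-1}$. The part of $T_i$ of degree zero is therefore $P_i*P_i^{-1}=1$, which proves the claim. In particular $T_J-1$ has only negative weights, so that

$$C[h]=P_1[h]^{-1}*\dots*P_J[h]^{-1}.\tag{10}$$

We now show, by induction on $i$, that $P_i[h]$ and its inverse are realizable for every $h$. Write $r=r_i$, $P=P_i[h]$ and

$$Q[h]=P_1[h]^{-1}*\dots*P_{i-1}[h]^{-1},$$

with $Q=1$ if $i=1$. By the induction hypothesis, $Q[h]$ is realizable for every $h$.

*Step 1: isolating one slope.* Assume first that $h=g^2$ with $\|g\|_s\le\varepsilon$. Put

$$h_\lambda=\lambda^{-r}h(\cdot/\lambda),\qquad D_\lambda=\sigma_{\lambda^{-r}}\,\delta_\lambda .$$

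For large $\lambda$, the function $\lambda^{-r/2}g(\cdot/\lambda)$ obeys (8). The map $D_\lambda$ preserves products and slopes, so $Q[h_\lambda]=D_\lambda Q[h]$. By (9), the rule

$$I[h_\lambda]*Q[h_\lambda]=D_\lambda X,\qquad X=I[h]*Q[h],$$

is a limit of amplitudes whose shell functions obey (8).

The rule $X$ is smooth, and its Taylor series is $T_{i-1}$. Hence $X_GN$ has no Taylor term of degree smaller than $\omega-rn$. By Taylor's formula with remainder,

$$(D_\lambda X)_GN(x)=\lambda^{\omega-rn}X_GN(x/\lambda)$$

converges locally uniformly, as $\lambda\to\infty$, to the Taylor term of degree $\omega-rn$. The limit is zero if $\omega-rn$ is not a nonnegative integer. Thus $D_\lambda X\to P$, and $P$ is realizable.

*Step 2: inversion by phases.* Under the same assumption, $\sigma_zP=P_i[zh]$ is realizable for all $|z|\le1$. Define

$$E_1=P,\qquad E_{n+1}=E_n*\sigma_{\exp(i\pi/n)}E_n ,$$

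where $i$ in the exponential is the imaginary unit. Suppose that $E_n-1$ vanishes on graphs with fewer than $n$ lines. Then so does $E_{n+1}-1$, and on graphs with $n$ lines it equals $(1+e^{i\pi})E_n=0$. Hence $E_n=1$ for $n>s/2$.

By construction $E_n=P*E'$, where $E'$ is a product of rules $\sigma_zP$ with $|z|=1$. Therefore $P^{-1}=E'$ is realizable.

*Step 3: shells of arbitrary height.* Now let $h$ be arbitrary. Steps 1 and 2 apply to $zh$ for $0\le z\le z_0$, with $z_0$ small. Let $H$ be the closure of the group generated by the corresponding $\sigma_zP$. All its elements are realizable, and it is connected because $\sigma_0P=1$.

A closed connected subgroup of a simply connected nilpotent Lie group is the exponential of its Lie algebra [11]. Thus $H=\exp\mathfrak h$, with $\mathfrak h$ a real vector space. The polynomial

$$z\mapsto\log\sigma_zP=\sigma_z\log P$$

takes values in $\mathfrak h$ on $[0,z_0]$, hence for all real $z$. Taking $z=1$ gives $P^{\pm1}\in H$.

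This completes the induction, and (10) proves the proposition. ∎

### 3.3 Removal of the cut-off

For $\Lambda\ge2\mu$, the function $\chi_\Lambda-\chi_\mu$ is the square of the shell function $\sin\theta(|q|/\mu)\cos\theta(|q|/\Lambda)$. We may therefore define

$$C_{\mu,\Lambda}=C[\chi_\Lambda-\chi_\mu]\in K .$$

In an arbitrary fixed system of units, set

$$W^t_\Lambda=I[\chi_\Lambda-\chi_t]*C_{1,\Lambda},\qquad1\le t\le\Lambda .$$

The next statement is a graph-by-graph version of the renormalization theorem of Refs. [10]. We prove it in the form we need.

**Proposition 2.** *For each $G$, homogeneous $N$, multi-index $\alpha$ and $\kappa>0$, there is a constant $c$, independent of $t$ and $\Lambda$, such that*

$$|\partial_x^\alpha(W^t_\Lambda)_GN(x)|\le c\,t^{\omega-|\alpha|}(1+\ln t)^n\qquad\text{for }|x|\le\kappa t.\tag{11}$$

*These derivatives converge as $\Lambda\to\infty$, locally uniformly in $(t,x)$.*

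*Proof.* We use induction on $n$, the empty graph being trivial. We may take $N$ to be a monomial. Differentiating one propagator at a time gives

$$\partial_t(W^t_\Lambda)_GN=-\sum_{\ell\in G}\int\frac{d^4q_\ell}{(2\pi)^4}\,\frac{\partial_t\chi_t(q_\ell)}{q_\ell^2+m_\ell^2}\,(W^t_\Lambda)_{G\setminus\ell}N .\tag{12}$$

The last factor is evaluated at the vertex momenta $p-\partial q_\ell$. If $\ell$ is a bridge, the integration is absent and $q_\ell$ is a linear function of $p$.

On the support of $\partial_t\chi_t$ we have $t\le|q_\ell|\le2t$. The induction hypothesis, with a larger $\kappa$, then gives

$$|\partial_t\partial_x^\alpha(W^t_\Lambda)_GN|\le c\,t^{\omega-|\alpha|-1}(1+\ln t)^{n-1}\qquad\text{for }|x|\le\kappa t.\tag{13}$$

It also shows that $\partial_t\partial_x^\alpha(W^t_\Lambda)_GN$ converges as $\Lambda\to\infty$.

If $|\alpha|>\omega$, the $x$-derivative vanishes at $t=\Lambda$, where $W^\Lambda_\Lambda=C_{1,\Lambda}$ is a polynomial of degree at most $\omega$. We integrate from $\Lambda$ down to $t$. The bound (13) is integrable at infinity, which gives (11) and, by dominated convergence, the limit.

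If $|\alpha|\le\omega$, the $x$-derivative vanishes at $t=1$, $x=0$, by definition of $C_{1,\Lambda}$. Integrating from $1$ up to $t$ gives (11) and the limit at $x=0$. Both extend to $|x|\le\kappa t$ by Taylor's formula, whose integral remainder contains the derivatives of order $\omega+1$ already treated.

The convergence is locally uniform because (11) and (13) give equicontinuity. ∎

Since $\delta_\nu C_{\mu,\Lambda}=C_{\nu\mu,\nu\Lambda}$, the limit

$$W_\mu=\lim_{\Lambda\to\infty}I[\chi_\Lambda-\chi_\mu]*C_{\mu,\Lambda}$$

exists for every $\mu$.

It remains to restore the low momenta. If $x$ is infrared regular for $G$, it is so for each $G/\gamma$, because the omitted propagators are bounded below on compact sets. At such an $x$, the expression $I[\chi_\mu]*Y$ integrates $Y$ against integrable functions of compact support. It is therefore continuous in $Y$, and (6) gives

$$B_\mu\equiv\lim_{\Lambda\to\infty}I[\chi_\Lambda]*C_{\mu,\Lambda}=I[\chi_\mu]*W_\mu=\delta_\mu B_1 .\tag{14}$$

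### 3.4 Elimination of the powers of $\mu$

The amplitudes $B_\mu$ still contain positive powers of $\mu$. Renormalizations with purely logarithmic scaling are well known [12]. We must show that one of them can be reached within $K$.

For $\lambda\ge1$, the local rule $C_{1,\Lambda}^{-1}*C_{\lambda,\Lambda}$ cancels the nonnegative weights in the Taylor series of $W_\Lambda^\lambda$. It is thus given by the recursion (7) applied to that series. By Proposition 2, the limit

$$Z(\lambda)=\lim_{\Lambda\to\infty}C_{1,\Lambda}^{-1}*C_{\lambda,\Lambda}\in K$$

exists and is continuous in $\lambda$. For $\lambda<1$ the same limit equals $(\delta_\lambda Z(1/\lambda))^{-1}$. For all positive arguments we then have

$$B_\mu=B_1*Z(\mu),\qquad Z(\lambda\nu)=Z(\lambda)*\delta_\lambda Z(\nu).\tag{15}$$

The part of $Z(\lambda)$ of weight zero is $Z_0(\lambda)=\lim_{\nu\to0}\delta_\nu Z(\lambda)$, which belongs to $K$. By (15) it is a continuous one-parameter group. Hence

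$$Z_0(\lambda)=\exp(\beta\ln\lambda),$$

where $\beta$ has weight zero and the exponential refers to the product $*$.

Put $Y(\lambda)=Z(\lambda)*Z_0(\lambda)^{-1}$. From (15),

$$Y(\lambda\nu)=Y(\lambda)*\big[Z_0(\lambda)*\delta_\lambda Y(\nu)*Z_0(\lambda)^{-1}\big].$$

All weights in $Y(\nu)-1$ are at least 1. In sizes $\le s$, the bracket is therefore $1+O(\lambda|\ln\lambda|^s)$ as $\lambda\to0$, uniformly for $\frac12\le\nu\le1$. These errors are summable over $\lambda=2^{-j}$, so

$$U=\lim_{\lambda\to0}Y(\lambda)\in K$$

exists. Using (15) once more,

$$Z(\mu)*\delta_\mu U=\lim_{\nu\to0}Z(\mu\nu)*Z_0(\nu)^{-1}=U*Z_0(\mu).$$

The amplitudes $A_\mu=B_\mu*\delta_\mu U$ thus satisfy

$$A_\mu=\delta_\mu A_1=A_1*\exp(\beta\ln\mu).\tag{16}$$

The first equality expresses homogeneity. The rule $\beta$ vanishes on graphs without loops, and loop numbers add in (5). On a graph with $L$ loops the exponential therefore stops at order $L$. This proves property (c).

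Property (b) follows from (14), with the real counterterms

$$\widehat C_\Lambda=C_{\mu,\Lambda}*\delta_\mu U\in K .$$

### 3.5 The limit $f\to1$

We can now replace $\widehat C_\Lambda$ by a tail. Use units in which $\mu=1$. For each $\Lambda\ge2$, take $s=\lceil\Lambda\rceil$, $\varepsilon=1/s$ and $q_0=3\Lambda$.

Since $\widehat C_\Lambda$ is realizable, there is a shell function $g_\Lambda$ obeying (8) such that

$$\Big|\Big(I[\chi_\Lambda-\chi_\mu]*\big(I[g_\Lambda^2]-\widehat C_\Lambda\big)\Big)_GN(x)\Big|\le\frac1s$$

for $|x|\le s$ and for the finitely many graphs and monomials of size $\le s$.

Define $f_\Lambda$ by (4). Its two terms have disjoint supports, so $|f_\Lambda|\le1$ and $f_\Lambda^2=\chi_\Lambda+g_\Lambda^2$. Any given $(G,N)$ has size $\le s$ for large $\Lambda$. By (6),

$$I[f_\Lambda^2-\chi_\mu]\longrightarrow W_\mu*\delta_\mu U$$

locally uniformly, for all graphs and numerators. Multiplying on the left by $I[\chi_\mu]$, as in (14), we obtain at every infrared regular point

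$$\lim_{\Lambda\to\infty}I[f_\Lambda^2]=A_\mu .\tag{17}$$

This is property (a), and the theorem is proved. ∎

## 4. Application to the Higgs sector

### 4.1 Self-energy and fine-tuning

We first calculate the tadpole, with $N=1$. On a one-line graph the product $*$ reduces to a sum. Equations (7) and (14) give

$$16\pi^2B_\mu=\int_0^\infty dy\left[\frac y{y+m^2}-(1-\chi_\mu)\Big(1-\frac{m^2}y\Big)\right]=a\mu^2-m^2\ln\frac{b\mu^2}{m^2},$$

where

$$a=\int_0^\infty\chi_1\,dy,\qquad\ln b=-\int_0^\infty\ln y\;\frac{d\chi_1}{dy}\,dy .$$

Hence $16\pi^2Z(\lambda)=a(\lambda^2-1)-m^2\ln\lambda^2$ and $16\pi^2U=-a$, so that

$$A_\mu=-\frac{m^2}{16\pi^2}\ln\frac{b\mu^2}{m^2}.$$

With $m=M_H$ and $\eta^2=b\mu^2/M_H^2$, we find

$$\lim_{\Lambda\to\infty}\frac{3M_H^2}{2v^2}\int\frac{d^4k}{(2\pi)^4}\frac{f_\Lambda(k)^2}{k^2+M_H^2}=-\frac{3M_H^4}{32\pi^2v^2}\ln\eta^2 .\tag{18}$$

This is (1), now obtained as the limit of the bare integral itself.

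The same test functions work at all higher orders. Give the massless fields an infrared mass wherever a graph requires it. At Euclidean momenta, the bare $L$-loop self-energy of the Standard Model then converges to

$$\Sigma^{(L)}(p^2)=\sum_{j=0}^L\Sigma^{(L)}_j(p^2)\,(\ln\eta^2)^j .\tag{19}$$

The coefficients depend only on $p^2$, the masses and the couplings. No power of $\Lambda$ or of $\eta$ survives at any order.

The absence of such powers is, however, a property of the chosen family. For any mass $M$, the rule $\delta_MU^{-1}$ belongs to $K$. The argument of Sec. 3.5 then gives equally small tails for which the limit is $A_\mu*\delta_MU^{-1}$. This adds $aM^2/16\pi^2$ to the tadpole. A quadratic term can thus be removed to all orders, or inserted at will. Finiteness of the bare amplitudes does not by itself settle the fine-tuning problem.

### 4.2 Momentum scales

Ref. [1] describes the test function as an ultra-soft cut-off. This picture can be made quantitative. Suppose that a tail of height $\varepsilon=\sup|g_\Lambda|$ ends at $q_{\max}$.

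The region $|q|\le\Lambda$ contributes at least $[\ln(\Lambda^2/m^2)-1]/16\pi^2$ to the bubble (3), and the rest of the real cut-off contributes positively. The tail contributes at most $\varepsilon^4\ln(q_{\max}^2/\Lambda^2)/16\pi^2$ in modulus. A finite limit therefore requires

$$\varepsilon^4\ln\frac{q_{\max}}\Lambda\ \ge\ \ln\frac\Lambda m-O(1).\tag{20}$$

A small tail must extend over very many decades of momentum. None of the scales it contains appears in the limit (17).

## 5. Final remarks

### 5.1 Renormalization group equations

Differentiating (16) gives, for every graph,

$$\mu\frac{\partial}{\partial\mu}(A_\mu)_G\,N=\sum_{\gamma}(A_\mu)_{G/\gamma}\,(\beta_\gamma N).\tag{21}$$

Since $Z_0(\lambda)\in K$, only connected one-particle irreducible subgraphs contribute. Each $\beta_\gamma$ yields a homogeneous polynomial in momenta and masses, whose degree is the degree of divergence of $\gamma$ and whose coefficients do not depend on $\mu$.

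After summation over graphs, such insertions are equivalent to a change of the local Lagrangian [13]. A change of $\eta$ is thus compensated by a finite change of the bare parameters and field normalizations, with rates polynomial in the masses. In a renormalizable theory, the running of the dimensionless bare couplings is therefore mass independent to all orders. This agrees with the one-loop result of Ref. [4]. The mass dependence discussed in Ref. [1] enters when bare parameters are expressed in terms of physical ones.

### 5.2 Gauge invariance and domain of validity

The theorem does not assert that Ward identities hold automatically. With $F$ on both fermion lines, the one-loop vacuum polarization of QED at zero momentum is proportional to

$$\int_0^\infty F^2\,\frac{y(y+2m^2)}{(y+m^2)^2}\,dy=\int_0^\infty F^2\,dy-m^4\int_0^\infty\frac{F^2\,dy}{(y+m^2)^2}.$$

For bounded $F\to1$ the second term tends to $-m^2$. No bounded, mass-independent family of test functions can therefore make this amplitude vanish for two different masses. Finite symmetry-restoring terms must be included in the Lagrangian. They are polynomial vertices, so the theorem covers them with the same family $f_\Lambda$.

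Our results are perturbative and Euclidean. At finite $\Lambda$ the smeared field is not real, which (3) shows to be unavoidable, but property (b) identifies the limit with an ordinary renormalized amplitude. The tails are built by successive limits, and we have not obtained an upper bound on their length. Their use in nonperturbative light-front calculations remains open.
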